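\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\nopagebreak}

\begin{document}

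\title[Limits of bimeromorphic maps and specialization]{Limits of bimeromorphic maps and specialization of bimeromorphic types: fibers in Fujiki's class $\cC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Chen--S. Rao--I-H. Tsai proved that bimeromorphic types specialize in locally Moishezon families whose fibers have canonical singularities and non-negative Kodaira dimension. We remove the hypothesis on the morphisms: bimeromorphic types specialize in all $\mathbb Q$-Gorenstein families with klt fibers in Fujiki's class $\cC$, provided that the very general fiber is not uniruled. The proof places the limit of the graphs in a Lelong level set and finds its dimension by a Monge--Amp\`ere estimate. For smooth families of Moishezon manifolds we prove specialization in every Kodaira dimension. We then show that the K\"ahler analogue of the theorem of M. Kontsevich--Y. Tschinkel is false in every dimension at least three.
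\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given two families $\cX\to S$ and $\cY\to S$ over a curve, put
\[
U_b:=\{t\in S: X_t\text{ is bimeromorphic to }Y_t\}.
\]
The specialization problem for bimeromorphic types asks whether $U_b=S$ as soon as $U_b$ is uncountable. In algebraic geometry it goes back to T. Matsusaka--D. Mumford \cite{MM64}, who treated non-ruled special fibers. After the work of J. Nicaise--E. Shinder \cite{NS19}, the smooth algebraic case was settled by M. Kontsevich--Y. Tschinkel; see \cite{NO21} for general bases.

\begin{thm}[{\cite[Theorem 1]{KT19}}]\label{KT}
If two smooth proper schemes over a smooth connected complex algebraic curve have birational generic fibers, then their fibers over each closed point are birational.
\end{thm}

In the analytic category, J. Chen--S. Rao--I-H. Tsai obtained the following result, which allows singular fibers.

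\begin{thm}[{\cite[Theorem 1.8]{CRT25}}]\label{CRT}
Suppose that both families are locally Moishezon, that all their fibers have canonical singularities, and that $\kappa(X_t)\ge0$ for all $t$. Then $U_b$ is countable or equal to $S$.
\end{thm}

They also announce results for certain locally Fujiki families. For smooth ones, S. Rao--K. Wang recently proved:

\begin{thm}[{\cite[Theorem 1.7]{RW26}}]\label{RW}
Suppose that $\cX\to\Delta$ is a smooth Fujiki morphism to a disk and that $\cY=F\times\Delta$, where $F$ is a non-uniruled compact complex manifold. Then $U_b$ is countable or equal to $\Delta$.
\end{thm}

Both analytic theorems put a positivity condition on the morphism. It makes the components of the relative cycle space proper, so that the maps between general fibers can be assembled into a map between total spaces. Such a condition is stronger than its fiberwise version, even for smooth families of K\"ahler manifolds. Both theorems also exclude uniruled fibers, a limitation of the method that is pointed out in \cite{CRT25}.

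We show that a hypothesis on the fibers alone suffices in the non-uniruled case. In the uniruled case we show that Theorem \ref{KT} extends to Moishezon manifolds and fails for K\"ahler manifolds.

\subsection{Conventions for concepts and notations}

Complex spaces are Hausdorff and second countable. Finite sets count as countable, and paths are piecewise smooth. A \emph{family} is a flat proper holomorphic map to a connected smooth curve, with normal connected fibers of dimension $n\ge1$. Its total space is normal. We write $\Delta$ for a disk centered at $0$, which we shrink freely, and $\Delta^*=\Delta\setminus\{0\}$.

A compact variety is in \emph{class $\cC$} if it is bimeromorphic to a K\"ahler manifold. A family $\cX\to S$ is \emph{klt at $s$} if $K_{\cX}$ is $\mathbb Q$-Cartier near $X_s$ and $X_s$ has Kawamata log terminal singularities. This holds whenever $X_s$ has canonical singularities, by \cite{Kaw99}; see \cite[Example 7.12]{CRT25}.

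A \emph{graph} in $X\times Y$ always means the graph of a bimeromorphic map $X\dashrightarrow Y$. For classes, currents or functions on the factors we write $a\boxplus b=p_X^*a+p_Y^*b$.

\subsection{Summary of the results on limits of bimeromorphic maps}

Let $\Gamma_j\subset X_{t_j}\times Y_{t_j}$ be graphs, with $t_j\to0$. Our main tool, Theorem \ref{limit}, produces a graph in $X_0\times Y_0$ from them without a bound on their volumes.

The mechanism is as follows. A suitable positive $(1,1)$-current can be given Lelong number $c$ along $\Gamma_j$ by changing its potential on a set of measure $O(c^n)$. This property passes to the limit. By Siu's theorem, the limit current then has Lelong number at least $c$ on the Zariski closure of $\lim\Gamma_j$. If a component of this closure has codimension $p$ and dominates both factors, the potential must change on a set of measure at least a constant times $c^p$. Hence $p=n$.

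Concentration of mass along a diagonal comes from J.-P. Demailly--M. P\u aun \cite{DP04}. So does the parallel transport of $(1,1)$-classes that makes our estimates uniform; see \cite{LS26} for K\"ahler cones in families with fibers in class $\cC$. Lelong level sets are used to control a Zariski closure in W. Ou's algebraicity criterion \cite{Ou25}.

\subsection{The main results on specialization of bimeromorphic types}

\begin{thm}[{=Special case of Theorem \ref{main}}]\label{intro-main}
Let $\cX\to S$ and $\cY\to S$ be families that are klt at every point of $S$ and whose fibers are in class $\cC$. Assume that $X_t$ is not uniruled for uncountably many $t$. Then $U_b$ is countable or equal to $S$.
\end{thm}

This contains Theorems \ref{CRT} and \ref{RW}. Compared with Theorem \ref{CRT}, the condition on the morphisms is gone, the fibers need not be Moishezon, and the singularities may be klt. The special fibers are allowed to be uniruled.

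\begin{thm}[{=Theorem \ref{moishezon}}]\label{intro-moishezon}
Let $\cX\to S$ and $\cY\to S$ be smooth families of Moishezon manifolds of any Kodaira dimension. Then $U_b$ is countable or equal to $S$.
\end{thm}

We prove this by reduction to the specialization map of \cite{KT19}. The two theorems cannot be merged, and their hypotheses cannot be relaxed in the obvious ways.

\begin{thm}[{=Examples \ref{ex-kahler}, \ref{ex-nonC} and \ref{ex-lc}}]\label{intro-sharp}
In each of the following settings there are two families over $\Delta$ with $U_b=\Delta^*$:
\begin{enumerate}[\rm(1)]
\item smooth families with K\"ahler total spaces and uniruled fibers, of any given dimension $n\ge3$;
\item smooth families of compact threefolds with trivial canonical bundle;
\item projective $\mathbb Q$-Gorenstein families whose central fibers are log canonical and whose other fibers are smooth quintic threefolds.
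\end{enumerate}
\end{thm}

By (1), non-uniruledness is needed in Theorem \ref{intro-main}, and ``Moishezon'' cannot be replaced by ``K\"ahler'' in Theorem \ref{intro-moishezon}. By (2) and (3), Theorem \ref{intro-main} fails without the class $\cC$ hypothesis and fails for log canonical fibers. B. Totaro's examples \cite{To16} show that Theorem \ref{intro-moishezon} fails for terminal fibers. We do not decide whether it is enough in Theorem \ref{intro-main} that uncountably many fibers be in class $\cC$.

\subsection{Organization of the paper}

Section \ref{s-pre} collects known results. Section \ref{s-lelong} constructs currents that are singular along a graph, and Section \ref{s-transport} moves graphs between very general fibers. Section \ref{s-klt} gives two estimates near a klt fiber. Section \ref{s-limit} proves the limit theorem. The specialization theorems and the examples are in Section \ref{s-spec}.

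\section{Preliminaries: deformation families and positive currents}\label{s-pre}

\subsection{Morphisms and families}

Subvarieties of a variety in class $\cC$ are in class $\cC$ \cite{Fu78}. By Hironaka's Chow lemma \cite{Hi75}, such a variety has a nonzero coherent ideal whose blow-up is K\"ahler. A manifold in class $\cC$ becomes K\"ahler after finitely many blow-ups with smooth centers, and it satisfies the $dd^c$-lemma and the Hodge decomposition.

\begin{lemma}[{\cite[Theorems 5.22 and 5.50]{KM98}}]\label{klt}
Let $\cX\to\Delta$ be klt at $0$. Then, near $X_0$, the pair $(\cX,X_0)$ is purely log terminal, and $\cX$ and $X_0$ have rational singularities.
\end{lemma}

The proofs use relative vanishing for projective morphisms and apply to complex spaces; see \cite{Fj22}. Note that being klt at $0$ is preserved by finite base change.

\begin{lemma}\label{semistable}
Let $\cX\to\Delta$ be a family with $X_0$ in class $\cC$. After a finite base change there is a projective resolution $\mu:\cX'\to\cX$ such that $X'_t\to X_t$ is a resolution for $t\neq0$, and $X'_0$ is a reduced simple normal crossing divisor with K\"ahler components. For two families the same base change can be used.
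\end{lemma}

\begin{proof}
By induction on dimension, choose a finite set $\mathcal Z\ni X_0$ of irreducible subvarieties of $X_0$ and nonzero ideals $J_Z\subset\cO_Z$ with K\"ahler blow-ups, such that the components of each zero set $V(J_Z)$ belong to $\mathcal Z$. Blow up the product of the preimages of the $J_Z$ in $\cO_{\cX}$. Then resolve and apply semistable reduction \cite{KKMS73}, to the disjoint union if there are two families.

Let $D$ be a component of $X_0'$, and let $Z\in\mathcal Z$ be minimal with $\mu(D)\subset Z$. Then $J_Z\cO_D$ is invertible. So $D$ is projective over the blow-up of $J_Z$, and is therefore K\"ahler.
\end{proof}

\subsection{Positive currents and volumes}

We refer to \cite{Dem} for Lelong numbers and to \cite{Bou02,BEGZ10} for volumes. Positive currents are understood to be closed. Let $M$ be a compact K\"ahler manifold of dimension $N$, let $\xi\in H^{1,1}(M,\R)$, and let $\Gamma\subsetneq M$ be an irreducible subvariety. For a positive current $T\in\xi$, let $\langle T^N\rangle$ be its non-pluripolar product and $\nu(T,\Gamma)$ its generic Lelong number along $\Gamma$. The latter is the minimum of the Lelong numbers at points of $\Gamma$. For $c\ge0$ set
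\[
\vol(\xi;c\Gamma):=\sup\Big\{\int_M\langle T^N\rangle:\ T\in\xi,\ T\ge0,\ \nu(T,\Gamma)\ge c\Big\},\qquad\sup\emptyset:=0 .
\]
For $c=0$ this is the volume $\vol(\xi)$. The volume is continuous, is positive exactly on big classes, and equals $\xi^N$ on nef classes. It does not decrease when a pseudo-effective class is added, and it is attained by currents with minimal singularities.

The number $\vol(\xi;c\Gamma)$ is invariant under modifications that are isomorphisms over the general point of $\Gamma$. Suppose that $\mu$ is such a modification making $\Gamma$ smooth, followed by the blow-up of $\Gamma$ with exceptional divisor $E$. Then
\begin{equation}\label{volE}
\vol(\xi;c\Gamma)=\vol(\mu^*\xi-cE).
\end{equation}
For manifolds $X,Y$ in class $\cC$ and a graph $\Gamma\subset X\times Y$, we define volumes by passing to K\"ahler modifications of $X$ and $Y$.

\begin{lemma}\label{known}
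Let $\xi$ be a big class on $M$, with smooth representative $\theta$.
\begin{enumerate}[\rm(1)]
\item \textup{\cite[Theorem 1.4]{Bou02}} For $\varepsilon>0$ there is a composition $\mu$ of blow-ups with smooth centers such that $\mu^*\xi=\omega+F$, where $\omega$ is a K\"ahler class, $\omega^N>\vol(\xi)-\varepsilon$, and $F$ is an effective $\R$-divisor with smooth components. One $\mu$ can be used for finitely many classes.
\item \textup{\cite[Theorems A and B]{BEGZ10}} For a probability measure $m$ with bounded density, there is a positive $T\in\xi$ with minimal singularities and $\langle T^N\rangle=\vol(\xi)\,m$.
\item \textup{\cite[Theorem 3.8]{DDL18}, \cite{WN19}} Let $\varphi,\psi$ be $\theta$-psh with $\psi\le\varphi+O(1)$. Let $\varphi_a$ be the largest $\theta$-psh function below $\min(\psi+a,\varphi)$, and let $\varphi'$ be the regularized increasing limit of $\varphi_a$ as $a\to\infty$. With $\theta_u=\theta+dd^cu$,
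\[
\langle\theta_{\varphi'}^N\rangle\le\mathbf 1_{\{\varphi'=\varphi\}}\langle\theta_\varphi^N\rangle,
\qquad
\int_M\langle\theta_{\varphi'}^N\rangle\ge\int_M\langle\theta_\psi^N\rangle .
\]
\item \textup{\cite[Theorem C]{WN21}} If a smooth connected hypersurface $E$ is not contained in the non-K\"ahler locus of $\xi$, then $\frac{d}{dc}\big|_{c=0}\vol(\xi+cE)=N\vol_{M|E}(\xi)$. By definition, this restricted volume is at most $\vol(\xi|_E)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{extension}
Let $Z$ be a normal space and $\tilde Z\to Z$ a resolution that is an isomorphism over $Z^{\reg}$. Every positive $(1,1)$-current $T$ on $Z^{\reg}$ extends to a positive current on $\tilde Z$.
\end{lemma}

\begin{proof}
By the Skoda--El Mir theorem it suffices to show that $T$ has locally finite mass on $\tilde Z$. We may assume that there is a finite map $q$ from $Z$ onto a ball, unramified outside a hypersurface $H$ of the ball. The current $q_*T$ is defined outside $q(\Sing Z)$, which has codimension at least two. By \cite{Har74} it extends, so it equals $dd^cv$ with $v$ psh. Outside $q^{-1}(H)$ we have $T\le dd^c(v\circ q)$, and the right side has locally finite mass on $\tilde Z$. The part of $T$ carried by $q^{-1}(H)$ is a combination of the components of this hypersurface, so it has locally finite mass too.
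\end{proof}

\section{Lelong numbers along the graph of a bimeromorphic map}\label{s-lelong}

In this section $X,Y$ are compact K\"ahler $n$-folds with big classes $\alpha,\beta$, and $\Gamma\subset X\times Y$ is a graph. We put $\xi=\alpha\boxplus\beta$ and $N=2n$.

\begin{lemma}\label{loss}
There is $C>0$ such that $\vol(\xi;c\Gamma)\ge\vol(\xi)-Cc^n$ for all small $c>0$.
\end{lemma}

\begin{proof}
Since $\Gamma$ dominates both factors, it is not contained in the non-K\"ahler locus of $\xi$. This persists after an embedded resolution of $\Gamma$. So we may assume that $\Gamma$ is a submanifold of codimension $n$ in a K\"ahler manifold. Let $\mu$ be its blow-up, with exceptional divisor $E$. Choose a K\"ahler class $\eta$ such that $\eta-\xi$ is K\"ahler.

Fix $\delta>0$ so small that $\xi-\delta\eta$ is big and $\Gamma$ is not in its non-K\"ahler locus. For small $c>0$, the classes $\delta\mu^*\eta-cE$ and $\mu^*\eta-cE$ are K\"ahler. Hence $E$ is not in the non-K\"ahler locus of $\mu^*\xi-cE=\mu^*(\xi-\delta\eta)+(\delta\mu^*\eta-cE)$. Lemma \ref{known}(4) gives
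\[
-\frac d{dc}\vol(\mu^*\xi-cE)\le N\vol\big((\mu^*\xi-cE)|_E\big)\le N(\mu^*\eta-cE)^{N-1}\cdot E .
\]
Integrating, we get $\vol(\xi)-\vol(\xi;c\Gamma)\le\eta^N-(\mu^*\eta-cE)^N$. This is $O(c^n)$, because $(\mu^*\eta)^{N-k}\cdot E^k=0$ for $0<k<n$.
\end{proof}

\begin{lemma}\label{contact}
We have $\vol(\xi)=\binom{2n}n\vol(\alpha)\vol(\beta)$. Let $m_X,m_Y$ be probability measures on $X,Y$ with bounded densities. There are positive currents $T^X\in\alpha$ and $T^Y\in\beta$ with the following property. If $0<\delta<1$ and $\vol(\xi;c\Gamma)>(1-\delta)\vol(\xi)$, then there is an integrable function $g\le0$ such that
\[
T':=T^X\boxplus T^Y+dd^cg\ge0,\qquad \nu(T',\Gamma)\ge c,\qquad (m_X\otimes m_Y)\{g<0\}\le\delta .
\]
\end{lemma}

\begin{proof}
Take $T^X=\theta_X+dd^c\varphi_X$ and $T^Y=\theta_Y+dd^c\varphi_Y$ from Lemma \ref{known}(2). Put $\theta=\theta_X\boxplus\theta_Y$ and $\varphi=\varphi_X\boxplus\varphi_Y$. Let $V_X,V_Y$ be the largest nonpositive $\theta_X$-psh and $\theta_Y$-psh functions. Freezing one variable at a time shows that every nonpositive $\theta$-psh function is at most $V_X\boxplus V_Y$. So $\varphi$ has minimal singularities. It is locally bounded on a product of Zariski open sets, and there we compute
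\[
\langle\theta_\varphi^N\rangle=\tbinom{2n}n\vol(\alpha)\vol(\beta)\,m_X\otimes m_Y .
\]
This proves the volume formula.

Choose a $\theta$-psh function $\psi$ with $\nu(\theta_\psi,\Gamma)\ge c$ and $\int\langle\theta_\psi^N\rangle>(1-\delta)\vol(\xi)$. Let $\varphi'\le\varphi$ be as in Lemma \ref{known}(3). Each $\varphi_a$ has Lelong number at least $c$ along $\Gamma$. So does $\varphi'$, by upper semicontinuity of Lelong numbers. The two inequalities of Lemma \ref{known}(3) give $(m_X\otimes m_Y)\{\varphi'=\varphi\}\ge1-\delta$. Take $g=\varphi'-\varphi$.
\end{proof}

\section{Transport of bimeromorphic maps between very general fibers}\label{s-transport}

\subsection{Parallel classes}

Let $\cM\to P$ be a proper submersion of complex manifolds with fibers in class $\cC$. The projection $\Pi_p$ of $H^2(M_p,\R)$ onto $H^{1,1}(M_p,\R)$ depends smoothly on $p$. A family $\xi_\tau$ of real $(1,1)$-classes along a path is \emph{parallel} if $\Pi\dot\xi=0$ in a flat trivialization. In that case
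\begin{equation}\label{ode}
\dot\xi=\dot\Pi\,\xi .
\end{equation}
Every class extends uniquely to a parallel family. Pull-backs of parallel families are parallel, and so are the classes of line bundles on $\cM$. The number $\xi_\tau^N$, where $N=\dim M_p$, is constant because $\xi^{N-1}\cdot\dot\xi=0$ for reasons of type.

\begin{lemma}\label{DP}
Suppose that all fibers are K\"ahler. If $(\omega_\tau)_{0\le\tau\le1}$ is parallel and $\omega_0$ is a K\"ahler class, then $\vol(\omega_1)\ge\omega_0^N$.
\end{lemma}

\begin{proof}
Cover the path by finitely many balls. By \cite[Theorem 0.9]{DP04}, parallel transport in each ball preserves the K\"ahler cones outside a countable union of proper analytic subsets. By transversality, our path is a piecewise $C^1$ limit of paths that avoid these subsets. Choose parallel classes $\omega^{(k)}_\tau$ along them with $\omega_0^{(k)}\to\omega_0$. For large $k$ the class $\omega_0^{(k)}$ is K\"ahler, by Kodaira--Spencer stability. Hence $\omega_1^{(k)}$ is K\"ahler of volume $(\omega_0^{(k)})^N$, and $\omega_1^{(k)}\to\omega_1$.

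Finally, the volume is upper semicontinuous under deformation. This is \cite[Proposition 4.17]{Bou02}, in the numbering of the arXiv version; its proof uses only a smooth family of K\"ahler metrics on the fibers.
\end{proof}

\subsection{Families of blow-ups}

A \emph{tower} on a compact manifold $M$ is a sequence $M^k\to\dots\to M^0=M$ of blow-ups along connected submanifolds $Z^i\subsetneq M^i$. The centers are part of the data, and hypersurfaces are allowed.

Let $\cM\to B$ be a smooth family. A \emph{family of towers} consists of a connected complex manifold $P$, a holomorphic map $P\to B$, and blow-ups $\cM^k\to\dots\to\cM^0=\cM\times_BP$ along submanifolds that are smooth over $P$ and define a tower on each fiber. We also require, for $i<l$, that the condition ``$Z_p^l$ lies in the preimage of $Z^i_p$'' hold for all $p\in P$ or for none.

\begin{lemma}\label{towers}
\leavevmode
\begin{enumerate}[\rm(1)]
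\item There are countably many families of towers that together contain every tower on every fiber of $\cM$.
\item Suppose that $B$ is a disk and that the fibers carry a smooth family of K\"ahler forms $\omega_t$. Then these families and a countable set $\Sigma\subset B$ can be chosen so that every path in $B\setminus\Sigma$ lifts to each $P$, from any given point above its initial point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $k$. Each $P$ will be Zariski open in an irreducible reduced space $\bar P$ over $B$. The map $\cM^k\to P$ will extend to a proper map $\bar\cM\to\bar P$, obtained from $\cM$ by base changes and blow-ups. For $k=0$ take $P=\bar P=B$.

The relative cycle space of $\bar\cM/\bar P$ has countably many irreducible components \cite{Fu78,BM19}. Let $\bar Q$ be an irreducible analytic subset of it whose image meets $P$. Let $\mathcal Z\subset\bar\cM\times_{\bar P}\bar Q$ be the reduced support of the universal cycle. There is a smooth dense Zariski open subset $Q\subset\bar Q$, lying over $P$, over which $\mathcal Z$ is flat with reduced fibers. Having a singular fiber is an analytic condition. So is having a fiber contained in the preimage of a given earlier center. After shrinking $Q$, each of these conditions holds everywhere on $Q$ or nowhere.

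If the fibers over $Q$ are connected submanifolds of positive codimension, then blowing up $\mathcal Z$ gives a family of towers of length $k+1$. Otherwise none of these fibers can serve as a center. Apply this to each component of the cycle space, then to each component of $\bar Q\setminus Q$, and so on. The dimension drops each time, so we obtain countably many families and reach every center.

(2) We first show by induction that each $\bar P$ is proper over $B$; compare \cite[Proposition 2.6]{RW26}. Let $K\subset B$ be compact. Let $\Theta_i$ be the pull-backs to $\bar\cM$ of relatively positive curvature forms of the tautological bundles of the blow-ups. For suitable $\varepsilon_i>0$, the form $\omega_t+\sum\varepsilon_i\Theta_i$ dominates a fixed Hermitian form on the fibers of $\bar\cM\to\bar P$ above $K$.

Since $B$ is a disk, $[\omega_t]$ is a continuous function of $t$ with values in $H^2(\cM,\R)$. The integral of $(\omega_t+\sum\varepsilon_i\Theta_i)^d$ over a relative $d$-cycle is a polynomial in $[\omega_t]$. Its coefficients are constant on each connected component of the cycle space. So the cycles of $\bar Q$ above $K$ have bounded volume, and they form a compact set by Bishop's theorem. Thus $\bar Q\to B$ is proper.

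Now resolve $\bar P$, without changing $P$, so that $\bar P\setminus P$ is a simple normal crossing divisor. Let $\Sigma$ consist of the critical values of the maps to $B$ from all the $\bar P$ and all their boundary strata. It is countable. Away from its own critical values, each pair $(\bar P,\bar P\setminus P)$ is a smooth fiber bundle by Ehresmann's theorem. Hence paths lift.
\end{proof}

\subsection{Transport of graphs}

\begin{prop}\label{transport}
Let $\cX\to B$ and $\cY\to B$ be smooth families with fibers in class $\cC$. There is a countable set $\Sigma\subset B$ such that the following hold for every path $\gamma:[0,1]\to B\setminus\Sigma$.
\begin{enumerate}[\rm(i)]
\item Parallel classes along $\gamma$ on the fibers of $\cX$, or of $\cY$, have constant volume.
\item Let $\Gamma_0\subset X_{\gamma(0)}\times Y_{\gamma(0)}$ be a graph, and let $\xi_\tau$ be parallel along $\gamma$ on $\cX\times_B\cY$. Given $c_1,\dots,c_r,\varepsilon>0$, there is a graph $\Gamma_1\subset X_{\gamma(1)}\times Y_{\gamma(1)}$ with
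\[
\vol(\xi_1;c_i\Gamma_1)\ge\vol(\xi_0;c_i\Gamma_0)-\varepsilon\qquad(1\le i\le r).
\]
\end{enumerate}
\end{prop}

\begin{proof}
\leavevmode
\step{1}{Reduction to K\"ahler fibers over a disk.}
Apply Lemma \ref{towers}(1) to $\cX$ and $\cY$, and let $\Sigma_0$ be the set of critical values of all the maps $P\to B$. It is countable, since each map is constant on each component of its critical locus. For $t\notin\Sigma_0$, choose towers on $X_t$ and $Y_t$ that end in K\"ahler manifolds. Local sections of the maps $P\to B$ extend them over a disk around $t$. On a smaller disk the resulting modifications of $\cX$ and $\cY$ carry smooth families of K\"ahler forms.

Countably many such disks cover $B\setminus\Sigma_0$. On each of them, apply Lemma \ref{towers}(2) to the two modifications and to their fiber product. Let $\Sigma$ be the union of $\Sigma_0$ and the countable sets so obtained. A path in $B\setminus\Sigma$ splits into finitely many arcs, each inside one disk. The modifications preserve graphs, volumes and parallel classes. So we may assume that we are in the situation of Lemma \ref{towers}(2).

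\step{2}{Deformation of a tower.}
To prove (ii), discard the $c_i$ for which $\vol(\xi_0;c_i\Gamma_0)=0$. Build a tower on $X_{\gamma(0)}\times Y_{\gamma(0)}$ in four stages. First take an embedded resolution of $\Gamma_0$. Next blow up its strict transform $\tilde\Gamma_0$, with exceptional divisor $E$. Then apply Lemma \ref{known}(1) so that, omitting pull-backs,
\[
\xi_0-c_iE=\omega_{i,0}+F_i,\qquad \omega_{i,0}\text{ K\"ahler},\qquad\omega_{i,0}^{2n}>\vol(\xi_0;c_i\Gamma_0)-\varepsilon .
\]
Finally, add the components of the $F_i$ as centers.

This tower belongs to one of our families, and $\gamma$ lifts to its base $P$. All of $\tilde\Gamma_0$, $E$ and $F_i$ deform along the lift. At the endpoint, $\tilde\Gamma_0$ has become a connected manifold $\tilde\Gamma_1$ of degree one over both $X_{\gamma(1)}$ and $Y_{\gamma(1)}$. So its image $\Gamma_1$ is a graph. Moreover, $\tilde\Gamma_1$ is not in the preimage of any earlier center. Hence the first stage is an isomorphism over the general point of $\Gamma_1$, and \eqref{volE} applies.

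The classes $\omega_{i,\tau}=\xi_\tau-c_iE-F_i$ are parallel. By Lemma \ref{DP},
\[
\vol(\xi_1;c_i\Gamma_1)=\vol(\omega_{i,1}+F_i)\ge\vol(\omega_{i,1})\ge\omega_{i,0}^{2n}.
\]
This proves (ii). For a parallel class $\alpha_\tau$ on $\cX$ or $\cY$, the same argument without the first two stages gives $\vol(\alpha_1)\ge\vol(\alpha_0)$. Reversing the path gives (i).
\end{proof}

\begin{cor}\label{cocountable}
Let $\cX\to S$ and $\cY\to S$ be families with fibers in class $\cC$. Each of the sets $U_b$ and $\{t:X_t\text{ is not uniruled}\}$ is countable or has countable complement.
\end{cor}

\begin{proof}
After resolving the total spaces and deleting a discrete subset of $S$, we may assume that the families are smooth. Any two points of $S\setminus\Sigma$ are joined by a path in $S\setminus\Sigma$. So the claim on $U_b$ follows from Proposition \ref{transport}(ii).

A compact K\"ahler manifold is non-uniruled if and only if its canonical class is pseudo-effective \cite[Theorem 1.1]{Ou25}. Both properties are bimeromorphic invariants, so the same holds in class $\cC$. Suppose that $K_{X_{\gamma(0)}}$ is pseudo-effective, and let $\alpha_\tau$ be parallel with $\alpha_0$ big. By Proposition \ref{transport}(i), $K_{X_{\gamma(1)}}+\varepsilon\alpha_1$ is big for all $\varepsilon>0$. Hence $K_{X_{\gamma(1)}}$ is pseudo-effective.
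\end{proof}

\section{Estimates near a klt fiber}\label{s-klt}

In this section $\pi:\cX\to\Delta$ is a family that is klt at $0$, and $t_j\to0$ in $\Delta^*$. We fix a Hermitian form $\omega_X$ on $\cX$.

\subsection{Masses of currents in parallel classes}

Assume in this subsection that the fibers are in class $\cC$, and let $\mu:\cX'\to\cX$ be as in Lemma \ref{semistable}. Let $\alpha_t\in H^{1,1}(X'_t,\R)$ be parallel along a straight segment $(0,t_0]$ that contains the $t_j$. For projective degenerations, purity statements like the one in the next proof are well known; see \cite{KL21}.

\begin{lemma}\label{hodge}
The classes $\alpha_t$ are bounded in a flat trivialization over the segment.
\end{lemma}

\begin{proof}
Since the components of $X'_0$ are K\"ahler, we have Steenbrink's limit mixed Hodge structure $H^2_{\lim}$; see \cite{St76} and \cite[Chapter 11]{PS08}. We use the following facts, none of which needs a polarization. The monodromy is unipotent, and its logarithm lowers weights by two. The Hodge bundles extend to subbundles of Deligne's canonical extension, with the limit filtration $F$ as their fibers at $0$. The specialization map $H^2(X'_0)\to H^2_{\lim}$ is a morphism of mixed Hodge structures. It is an isomorphism on $\Gr_F^0$, where both sides equal $H^2(X'_0,\cO)$.

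By Lemma \ref{klt}, $R\mu_*\cO_{\cX'}=\cO_\cX$. Taking the cone of multiplication by $t$ gives $R\mu_*\cO_{X'_0}=\cO_{X_0}$. Let $D\subset X_0'$ be the strict transform of $X_0$. Since $X_0$ has rational singularities, both maps in
\[
H^2(X_0,\cO)\longrightarrow H^2(X'_0,\cO)\longrightarrow H^2(D,\cO)
\]
are isomorphisms. As $H^2(D)$ is pure, the Hodge numbers of $H^2_{\lim}$ satisfy $h^{0,q}=h^{q,0}=0$ for $q\ne2$. Hodge symmetry on $X'_t$ gives
\[
h^{2,0}+h^{2,1}+h^{2,2}=\dim F^2=\dim\Gr_F^0=h^{0,2}=h^{2,0}.
\]
Hence $h^{2,1}=h^{1,2}=h^{2,2}=0$, and $H^2_{\lim}$ is pure of weight two.

It follows that the monodromy is trivial and that the Hodge decomposition extends smoothly across $0$. So $\dot\Pi$ is bounded on the segment. Now apply Gr\"onwall's inequality to \eqref{ode}.
\end{proof}

\begin{prop}\label{mass}
For any positive currents $T_j\in\alpha_{t_j}$, the masses $a_j=\int_{X'_{t_j}}T_j\wedge\mu^*\omega_X^{n-1}$ are bounded.
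\end{prop}

\begin{proof}
Suppose that $a_j\to\infty$ along a subsequence. We may assume that $\mu_*T_j/a_j$ converges to a positive current $\Theta$ on $\cX$. It has bidimension $(n-1,n-1)$ and mass one, and it is supported on $X_0$. It puts no mass on $\Sing X_0$, which has dimension at most $n-2$. Near $X_0^{\reg}$ the map $\pi$ is a submersion, so there $\Theta$ is a nonzero positive $(1,1)$-current on $X_0^{\reg}$.

Let $\eta$ be a closed $(2n-2)$-form with compact support in $X_0^{\reg}$. A smooth trivialization of $\pi$ near its support extends $\eta$ to a closed form on a neighborhood of $X_0$. The classes $[\mu^*\eta|_{X'_t}]$ are flat, so $\int T_j\wedge\mu^*\eta$ is bounded by Lemma \ref{hodge}. Thus $\int\Theta\wedge\eta=0$. By Poincar\'e duality, $\Theta$ is exact on $X_0^{\reg}$.

Take a resolution $\tilde X_0\to X_0$ in which the complement of $X_0^{\reg}$ is a divisor $\bigcup E_i$, and extend $\Theta$ by Lemma \ref{extension}. Its class lies in the kernel of $H^2(\tilde X_0,\R)\to H^2(X_0^{\reg},\R)$, which is spanned by the $E_i$. By the $dd^c$-lemma, $\Theta=\sum e_i[E_i]+dd^cu$ with $e_i\in\R$. Then $u$ is psh on $X_0^{\reg}$. It extends to a psh function on the compact normal space $X_0$, so it is constant. Hence $\Theta=0$ on $X_0^{\reg}$, a contradiction.
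\end{proof}

\subsection{Plurisubharmonic volume forms}

A \emph{psh volume form} on a complex manifold is a measure that, in each holomorphic chart, is $e^\varphi$ times Lebesgue measure with $\varphi$ psh. A compact manifold with pseudo-effective canonical bundle carries one of mass one. These are the forms behind H. Tsuji's supercanonical metrics \cite{Ts11}.

The pull-back of such a form by a bimeromorphic map is again psh and has the same mass. Indeed, the logarithm of the modulus of the Jacobian is psh, and the indeterminacy locus has codimension at least two. For integrability estimates like the one below, compare \cite{DGG23}.

\begin{prop}\label{noncollapse}
Let $\sigma_j$ be psh volume forms of mass one on $X_{t_j}^{\reg}$. Then no weak limit of the $\sigma_j$ charges a proper analytic subset of $X_0$.
\end{prop}

\begin{proof}
Near $x\in X_0$, let $\Omega$ be a generator of $\ell K_{\cX/\Delta}$ for some $\ell\ge1$. Write $\sigma_j=e^{\varphi_j}|\Omega|^{2/\ell}$. The function $\varphi_j$ is psh on the regular locus of the fiber, and it extends to the fiber by normality. By the submean inequality for $e^{\varphi_j}$, the $\varphi_j$ are uniformly bounded above on compact subsets of the smooth locus of $\pi$. So every limit is absolutely continuous on $X_0^{\reg}$. It remains to treat $\Sing X_0$.

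We first extend the upper bound to a neighborhood of a singular point $x$. Choose a finite map germ $(q,\pi):(\cX,x)\to(\C^n\times\Delta,0)$. In suitable linear coordinates $(z',z_n)$, the set $q(\Sing X_0)$ misses $\{|z'|\le r',\ |z_n|=r\}$ for some small $r,r'>0$. The $\varphi_j$ are therefore bounded above on the preimage of this set, for large $j$. The maximum principle on the curves $z'=\text{const}$ gives the same bound over $\{|z'|\le r',\ |z_n|\le r\}$.

Now take a resolution $h:\cW\to\cX$ that is an isomorphism over the smooth locus of $\pi$. We arrange that the preimage of the non-smooth locus is a divisor $E=\bigcup E_i$, and that $E\cup\tilde X_0$ has simple normal crossings, where $\tilde X_0$ is the strict transform of $X_0$. All the $E_i$ are exceptional. By Lemma \ref{klt},
\[
h^*(K_\cX+X_0)=K_\cW+\tilde X_0+\sum b_iE_i\qquad\text{with all }b_i<1 .
\]
Near a point of $W_0$, take coordinates $z_0,\dots,z_n$ adapted to this divisor, with $t=\prod z_i^{k_i}$ and $k_0\ge1$. If the point lies on $\tilde X_0$, let $z_0$ define $\tilde X_0$. Let $b_i$ now denote the coefficient of $\{z_i=0\}$, so that $b_0\le1$ and $b_i<1$ for $i\ge1$.

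The projection of $W_t$ to $(z_1,\dots,z_n)$ is at most $k_0$-to-one. Since $dz_0\wedge\dots\wedge dz_n=dt\wedge\frac{z_0}{k_0t}\,dz_1\wedge\dots\wedge dz_n$, we have on $W_t$
\[
h^*|\Omega|^{2/\ell}\le C\,|z_0|^{2(1-b_0)}\prod_{i\ge1}|z_i|^{-2b_i}\;dV(z_1,\dots,z_n).
\]
The product over $i\ge1$ is integrable. So for $i\geq1$, the mass of $W_t\cap\{|z_i|<\varepsilon\}$ tends to $0$ with $\varepsilon$, uniformly in $t$. The same is true for $i=0$ if $b_0<1$. These cases cover all components of $E$. Since $W_0$ is compact and $h$ is proper, $\Sing X_0$ has neighborhoods in $\cX$ whose $\sigma_j$-mass is uniformly as small as we wish.
\end{proof}

\section{Limits of bimeromorphic maps}\label{s-limit}

\begin{notation}\label{not}
Let $\cX\to\Delta$ and $\cY\to\Delta$ be families with $n$-dimensional fibers, with Hermitian forms $\omega_X,\omega_Y$ on their total spaces. Put $R_t=X_t^{\reg}\times Y_t^{\reg}$, and let $m_t$ be the measure $\omega_X^n\otimes\omega_Y^n$ on $R_t$. Let $t_j\to0$, and let $\Gamma_j\subset X_{t_j}\times Y_{t_j}$ be graphs.
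\end{notation}

\begin{thm}\label{limit}
With Notation \ref{not}, assume the following.
\begin{enumerate}[\rm(1)]
\item There are positive $(1,1)$-currents $T^X_j$ on $X_{t_j}^{\reg}$ and $T_j^Y$ on $Y_{t_j}^{\reg}$ with bounded masses. Put $T_j=T_j^X\boxplus T_j^Y$.
\item There is a constant $C$ such that for every small $c\in\{1/k:k\in\mathbb N\}$ and all $j\ge j(c)$, there is a locally integrable function $g_{j,c}\le0$ on $R_{t_j}$ with
\[
T_j+dd^cg_{j,c}\ge0,\qquad\nu(T_j+dd^cg_{j,c},\Gamma_j)\ge c,\qquad m_{t_j}\{g_{j,c}<0\}\le Cc^n .
\]
\item There are probability measures on the $\Gamma_j$ that converge to a measure $\lambda$ whose two marginals charge no proper analytic subset of $X_0$ or $Y_0$.
\end{enumerate}
Then $X_0$ is bimeromorphic to $Y_0$.
\end{thm}

\begin{proof}
Near a point of $R_0$ we use product charts on $\cX$ and $\cY$ to identify the nearby fibers with a fixed product of balls. After passing to a subsequence, the $\Gamma_j$ converge in the Hausdorff sense. Let $L$ be the intersection of their limit with $R_0$.

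Take resolutions $\tilde X_0,\tilde Y_0$ that do not change the regular loci. Let $Z$ be the Zariski closure of $L$ in $\tilde X_0\times\tilde Y_0$, and let $W$ be the union of the components of $Z$ that dominate both factors. By (3), $\lambda$ is carried by $L$ and does not charge the other components. So $W\ne\emptyset$. We shall show that $W$ is a graph.

\step{1}{The limit currents.}
By (1) we may assume that $T^X_j\to T^X$ and $T_j^Y\to T^Y$ on the regular loci. Put $T=T^X\boxplus T^Y$. In each chart, choose potentials $u_j$ of $T_j$ that converge in $L^1_{\rm loc}$. The psh functions $u_j+g_{j,c}$ are locally uniformly bounded above.

Fix one chart. If $c$ is small, (2) shows that $g_{j,c}$ vanishes on at least half of a fixed ball in it. So no subsequence of $u_j+g_{j,c}$ tends to $-\infty$ there, and these functions are bounded in $L^1_{\rm loc}$. Since $R_0$ is connected, this passes from chart to chart.

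After a diagonal extraction, $g_{j,c}\to g_c\le0$ in $L^1_{\rm loc}$ and almost everywhere, for each small $c$. The current $T_c=T+dd^cg_c$ on $R_0$ is positive. By Fatou's lemma, for each compact subset $K$ of a chart,
\begin{equation}\label{upper}
|K\cap\{g_c<0\}|\le C_K\,c^n ,
\end{equation}
where $|\cdot|$ is Lebesgue measure.

Lelong numbers are upper semicontinuous jointly in the current and the point. So $\nu(T_c,w)\ge c$ for $w\in L$. Extend $T_c$ to $\tilde X_0\times\tilde Y_0$ by Lemma \ref{extension}. By Siu's theorem \cite{Siu74}, the set where its Lelong number is at least $c$ is analytic. Hence
\begin{equation}\label{lelong}
\nu(T_c,w)\ge c\qquad\text{for all }w\in Z .
\end{equation}

\step{2}{Every component of $W$ has dimension $n$.}
Put $N=2n$, and consider a component of $W$ of codimension $p$. Clearly $p\le n$. Let $W'$ be a small smooth open piece of it, relatively compact in a chart of $R_0$, on which both projections are submersions. Write $\|T\|$ for the trace measure.

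By the differentiation theorem for measures, $\|T^X\|(B(x,r))=O(r^{2n})$ for almost every $x$, and similarly for $T^Y$. Null sets have null preimages under submersions. So there are $A,r_0>0$ and a subset $W''\subset W'$ of positive measure such that
\[
\|T\|(B(w,r))\le Ar^{2N}\qquad(w\in W'',\ r\le4r_0).
\]

Let $w\in W''$ and $r\le r_0$. Suppose that $g_c=0$ on at least half of $B(w,r)$. We claim that
\begin{equation}\label{claim}
c\le C_0Ar^2 .
\end{equation}
Here and below the constants $C_i$ depend only on $N$. Write a potential of $T$ on $B(w,4r)$ as a harmonic function plus a Green potential $G\le0$. Then $\int_{B(w,4r)}|G|\le C_1Ar^{2N+2}$. The function $G+g_c$ agrees almost everywhere with a subharmonic function $v\le0$, whose Laplacian is a fixed multiple of $\|T_c\|$.

By our supposition and Chebyshev's inequality, $v(z)\ge-C_2Ar^2$ for some $z\in B(w,r)$. The submean inequality on $B(z,3r)\supset B(w,2r)$ gives $\int_{B(w,2r)}|v|\le C_3Ar^{2N+2}$. Testing the Laplacian of $v$ against a cut-off function gives $\|T_c\|(B(w,r))\le C_4Ar^{2N}$. By \eqref{lelong} and Lelong's monotonicity formula, $c\le C_5r^{2-2N}\|T_c\|(B(w,r))$. This proves \eqref{claim}.

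For small $c$, take $r=(c/(2C_0A))^{1/2}$, so that \eqref{claim} fails. Then $g_c<0$ on at least half of $B(w,r)$, for every $w\in W''$. Since $W''$ has positive measure in a manifold of complex dimension $N-p$, we can choose at least a constant times $r^{-2(N-p)}$ of these balls to be disjoint. Thus, for a fixed compact set $K$,
\[
|K\cap\{g_c<0\}|\ge\text{const}\cdot r^{2p}=\text{const}\cdot c^p .
\]
Comparing with \eqref{upper} as $c\to0$ gives $p\ge n$.

\step{3}{Both projections of $W$ have degree one.}
By symmetry we treat the first one. Choose proper analytic subsets $H\subset\tilde X_0$ and $H'\subset\tilde Y_0$, containing the exceptional loci, such that the components of $Z$ not in $W$ lie in $(H\times\tilde Y_0)\cup(\tilde X_0\times H')$. Let $W^\circ$ be the part of $W$ over $\tilde X_0\setminus H$. By Step 2, after enlarging $H$, the set $W^\circ$ is a finite unramified cover of $\tilde X_0\setminus H$ and misses $\tilde X_0\times H'$. Near each point of $W^\circ$ we have $L\subset W^\circ$.

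Let $(x,y)\in L\cap W^\circ$. Choose small balls $D\ni x$ and $D'\ni y$ such that $Z\cap(\bar D\times\bar D')$ is a single sheet over $\bar D$ and misses $\bar D\times\partial D'$. For large $j$, the set $\Gamma_j$ meets $D\times D'$ and misses $\bar D\times\partial D'$. So the projection
\begin{equation}\label{sheet}
\Gamma_j\cap(D\times D')\longrightarrow D
\end{equation}
is proper. Its fibers are compact analytic subsets of a ball, hence finite. Since $\Gamma_j$ has pure dimension $n$, the projection is surjective. It follows that $L$ contains the whole sheet over $D$.

Thus $L\cap W^\circ$ is open and closed in $W^\circ$. It meets every component because $L$ is Zariski dense in $Z$. Hence $W^\circ\subset L$. If $W^\circ$ had two points over some $x$, then \eqref{sheet} would be surjective for one ball $D$ and two disjoint balls $D'$. This is impossible, since $\Gamma_j\to X_{t_j}$ is generically one-to-one.

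So $W$ is irreducible and of degree one over both factors. It is a graph.
\end{proof}

\section{Specialization of bimeromorphic types}\label{s-spec}

\subsection{Specialization in non-uniruled families}

\begin{thm}\label{main}
Let $\cX\to S$ and $\cY\to S$ be families with fibers in class $\cC$. Assume that $U_b$ is uncountable and that $X_t$ is not uniruled for uncountably many $t$. Then $U_b$ contains every point $s$ at which both families are klt.
\end{thm}

\begin{proof}
By Corollary \ref{cocountable}, for all but countably many $t$ the fiber $X_t$ is non-uniruled and bimeromorphic to $Y_t$. So we may take $S=\Delta$ and $s=0$. After a finite base change, let $\cX'$ and $\cY'$ be the models of Lemma \ref{semistable}. Let $\Sigma\subset\Delta^*$ be the set that Proposition \ref{transport} gives for them.

Choose a segment $(0,t_0]$ that avoids $\Sigma$ and the countably many exceptional values of $t$. Put $t_j=t_0/j$. Fix a graph $\Gamma\subset X'_{t_0}\times Y'_{t_0}$ and big classes on $X'_{t_0}$ and $Y'_{t_0}$. Extend the classes to parallel families $\alpha_t,\beta_t$ along the segment, and put $\xi_t=\alpha_t\boxplus\beta_t$. By Proposition \ref{transport}(i) and Lemma \ref{contact}, the classes $\alpha_t,\beta_t$ are big and $V=\vol(\xi_t)>0$ is independent of $t$.

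By Lemma \ref{loss}, there are $C$ and $k_0$ with $\vol(\xi_{t_0};c\Gamma)\ge V-Cc^n$ for $c\le1/k_0$. Apply Proposition \ref{transport}(ii) from $t_0$ to $t_j$, with $\varepsilon<j^{-n}$. We obtain graphs $\Gamma_j$ such that
\begin{equation}\label{uniform}
\vol(\xi_{t_j};c\Gamma_j)>V-(C+1)c^n\qquad\text{for }c=1/k,\ k_0\le k\le j .
\end{equation}
We also write $\Gamma_j$ for the corresponding graph in $X_{t_j}\times Y_{t_j}$, and $f_j$ for its map. We verify the hypotheses of Theorem \ref{limit}.

Apply Lemma \ref{contact} on K\"ahler modifications of $X'_{t_j}$ and $Y'_{t_j}$. For $m_X$ and $m_Y$ take the normalized pull-backs of $\omega_X^n$ and $\omega_Y^n$. Push the resulting currents and functions down to the regular loci of $X_{t_j}$ and $Y_{t_j}$. Proposition \ref{mass} gives (1). The volumes $\int_{X_t}\omega_X^n$ and $\int_{Y_t}\omega_Y^n$ are bounded near $0$. So \eqref{uniform} and Lemma \ref{contact}, with $\delta=(C+1)c^n/V$, give (2).

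By \cite[Theorem 1.1]{Ou25}, $X'_{t_j}$ carries a psh volume form $\sigma_j$ of mass one. The measure $(\mathrm{id},f_j)_*\sigma_j$ is a probability measure on $\Gamma_j$. Its marginals are psh volume forms on $X_{t_j}^{\reg}$ and $Y_{t_j}^{\reg}$. By Proposition \ref{noncollapse}, any convergent subsequence satisfies (3). Hence $X_0$ is bimeromorphic to $Y_0$.
\end{proof}

\subsection{Specialization in smooth families of Moishezon manifolds}

Let $\cW$ be a manifold of dimension $n+1$, proper over $\Delta$. Suppose that its reduced central fiber $\bigcup D_i$ has simple normal crossings and Moishezon components. Put $D_J=\bigcap_{i\in J}D_i$. Following \cite[(3.2)]{KT19}, set
\[
\rho(\cW)=\sum_{J\ne\emptyset}(-1)^{|J|-1}\,[D_J\times\PP^{|J|-1}]
\]
in the free abelian group on bimeromorphic classes of Moishezon $n$-folds. A disconnected manifold stands for the sum of its components.

We use \cite[Theorem 4]{KT19}: for a regular proper model over $\C[[t]]$ with such a special fiber, this sum depends only on the function field of the generic fiber over $\C((t))$. The next computation is also taken from \cite{KT19}. We repeat it to show where the Moishezon hypothesis enters.

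\begin{lemma}\label{rho}
Blowing up a connected submanifold $Z\subset\cW$ that has simple normal crossings with $\bigcup D_i$ does not change $\rho(\cW)$.
\end{lemma}

\begin{proof}
We may assume that $Z$ has codimension $r\ge2$. Put $I=\{i:Z\subset D_i\}$. If $I=\emptyset$, each stratum is replaced by a modification and no new stratum appears. Assume that $I\ne\emptyset$. For $K$ disjoint from $I$, put $Z_K=Z\cap D_K$, with $Z_\emptyset=Z$.

Let $I'\subset I$. The exceptional divisor meets the strict transforms of the $D_i$, $i\in I'\cup K$, in the projectivization of a vector bundle of rank $r-|I'|$ on $Z_K$. The components of $Z_K$ are Moishezon, so this vector bundle is meromorphically trivial. For fixed $K$, the new strata therefore contribute
\[
\sum_{I'\subset I,\ |I'|<r}(-1)^{|I'|+|K|}\,[Z_K\times\PP^{r+|K|-1}] .
\]
If $|I|<r$, this sum vanishes, and every old stratum survives up to modification. If $|I|=r$, it equals $(-1)^{r+|K|-1}[Z_K\times\PP^{r+|K|-1}]$. This is the contribution of the components of $D_{I\cup K}$ that lie in $Z$, and these are exactly the strata that disappear.
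\end{proof}

\begin{thm}\label{moishezon}
Let $\cX\to S$ and $\cY\to S$ be smooth families of Moishezon manifolds. Then $U_b$ is countable or equal to $S$.
\end{thm}

\begin{proof}
Suppose that $U_b$ is uncountable. By Corollary \ref{cocountable} we may take $S=\Delta$, and we must show that $0\in U_b$. By \cite[Corollary 22]{Kol22}, a smooth family of Moishezon manifolds is locally bimeromorphic over the base to a projective morphism.

After a finite base change there is a bimeromorphic map $\cX\dashrightarrow\cY$ over $\Delta$. This is the construction in the proofs of \cite[Theorems 7.3 and 7.10]{CRT25}, which does not use the Kodaira dimension. Namely, some component of the relative cycle space of the product of the projective models contains graphs over uncountably many points. It is proper over $\Delta$, and its general member is a graph. One restricts the universal cycle to a normalized curve that joins a point over $0$ to such general members.

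By Hironaka's Chow lemma, there is an ideal on $\cX$ whose blow-up is projective over $\Delta$. Principalize it by blow-ups whose smooth centers have simple normal crossings with the central fibers. We obtain $\cX'\to\cX$ with $\cX'$ projective over $\Delta$, and likewise $\cY'\to\cY$. By Lemma \ref{rho}, $\rho(\cX')=[X_0]$ and $\rho(\cY')=[Y_0]$.

By relative GAGA, $\cX'$, $\cY'$ and the graph of $\cX'\dashrightarrow\cY'$ come from projective schemes over the ring $\C\{t\}$ of convergent power series. Extending scalars to $\C[[t]]$ gives regular models with the same special fibers and with birational generic fibers. So $\rho(\cX')=\rho(\cY')$ by \cite[Theorem 4]{KT19}, that is, $[X_0]=[Y_0]$.
\end{proof}

\begin{cor}
Let $\cX\to S$ and $\cY\to S$ be flat proper maps with connected fibers, where $S$ is a connected complex manifold of any dimension. Assume one of the following:
\begin{enumerate}[\rm(1)]
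\item all fibers are in class $\cC$ and have canonical singularities, and no $X_t$ is uniruled;
\item all fibers are Moishezon manifolds.
\end{enumerate}
If $U_b$ contains a set of positive Lebesgue measure, then $U_b=S$.
\end{cor}

\begin{proof}
Take a coordinate ball in which this set has positive measure, and a point $s$ of the ball. By Fubini's theorem, some complex line through $s$ meets the set in uncountably many points of the ball. Theorem \ref{main} or \ref{moishezon} on that line gives $s\in U_b$. So $U_b$ contains the ball, and the connectedness of $S$ finishes the proof.
\end{proof}

\subsection{On the sharpness of the hypotheses}

In the first two examples, $X_t$ is defined for all $t\in\C$ and $X_t\cong X_1$ for $t\ne0$. We restrict to $\Delta$ and take $\cY=X_1\times\Delta$. The first example uses a projective bundle that is not bimeromorphically trivial, a phenomenon also illustrated by H.-Y. Lin's example in \cite[Example 4.6]{CRT25}.

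\begin{ex}\label{ex-kahler}
Let $n\ge3$, and let $A=\C^{n-1}/\Lambda$ be a torus without nonconstant meromorphic functions. Let $X_t$ be the quotient of $\C^{n-1}\times\PP^1$ by the action
\[
\lambda\cdot(z,w)=(z+\lambda,\ w+t\bar\lambda_1),\qquad\lambda\in\Lambda .
\]
The total space is the projectivization of a vector bundle of rank two on $A\times\C$, so it is K\"ahler over $\Delta$. Scaling $w$ gives $X_t\cong X_1$ for $t\ne0$, while $X_0=A\times\PP^1$.

A bimeromorphic map $X_0\dashrightarrow X_1$ would induce an automorphism of the Albanese torus $A$. It would send a general section $A\times\{w\}$ to a meromorphic section of $X_1\to A$ other than $w=\infty$. Such a section is a meromorphic function $g$ on $\C^{n-1}$ with $g(z+\lambda)=g(z)+\bar\lambda_1$. The partial derivatives of $g$ are periodic, hence constant. So $\bar z_1$ would agree on $\Lambda$ with a complex linear form. This is impossible, since $\Lambda$ spans $\C^{n-1}$ over $\R$.
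\end{ex}

\begin{ex}\label{ex-nonC}
We use a deformation of I. Nakamura's parallelizable threefold \cite{Na75}. A matrix in $\mathrm{SL}_2(\mathbb Z)$ with eigenvalues $a>1$ and $a^{-1}$ acts on $F=(\C/\mathbb Z[i])^2$. Let $w_1,w_2$ be linear coordinates that diagonalize it. Let $X_t$ be the quotient of $\C^*\times F$ by
\[
(z,w_1,w_2)\longmapsto(az,\ aw_1+tz,\ a^{-1}w_2).
\]
The form $z^{-1}dz\wedge dw_1\wedge dw_2$ trivializes $K_{X_t}$. Scaling $z$ gives $X_t\cong X_1$ for $t\neq0$.

A holomorphic $1$-form on $X_t$ lifts to $p(z)z^{-1}dz+q(z)dw_1+r(z)dw_2$. Comparing Laurent coefficients, we see that invariance means that $p$ is constant, $q=q_0/z$, $r=r_0z$ and $tq_0=0$. So the bimeromorphic invariant $h^0(\Omega^1)$ equals $3$ for $X_0$ and $2$ for $X_1$.
\end{ex}

\begin{ex}\label{ex-lc}
Let $F,G,H$ be general forms of degrees $2,3,5$ in $x_0,\dots,x_4$. Let $y$ be the last weighted coordinate, and put
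\begin{align*}
\cX&=\{G=ty,\ Fy=H\}\subset\PP(1,1,1,1,1,3)\times\Delta,\\
\cY&=\{F=ty,\ Gy=H\}\subset\PP(1,1,1,1,1,2)\times\Delta .
\end{align*}
For small $t\ne0$, both fibers are isomorphic to the smooth quintic $\{FG=tH\}$. The total spaces are locally finite quotients of complete intersections, so they are $\mathbb Q$-Gorenstein.

Each central fiber is singular only at the point $x=0$. There it is a cyclic quotient, free away from the origin, of a complete intersection in $\C^5$. The tangent cone of the latter is the cone over the K3 surface $\{F=G=0\}$. Blowing up the origin resolves it, with discrepancy $4-2-3=-1$. So $X_0$ and $Y_0$ are normal and log canonical.

Forgetting $y$ shows that $X_0$ is birational to the smooth cubic threefold $\{G=0\}$, which is irrational \cite{CG72}. In the same way, $Y_0$ is birational to the quadric $\{F=0\}$, which is rational. Hence $U_b=\Delta^*$.
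\end{ex}

\end{document}
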